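\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\FP}{FP}

\begin{document}
\title[Idempotence of strongly productive ultrafilters]{A short proof of the
idempotence of strongly productive ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez Bret\'on and Lupini that
nonprincipal strongly productive ultrafilters are regular, and hence
idempotent, on commutative semigroups with well-founded universal semilattice
and on solvable inverse semigroups with well-founded semilattice of
idempotents. The same argument shows that in the commutative case idempotence
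holds with no well-foundedness assumption.
\end{abstract}

\maketitle

\section{Introduction\label{Section: introduction}}

Given a sequence $\vec{x}=(x_{n})_{n\in\omega}$ in a semigroup $S$, write
$\FP(\vec{x})$ for the set of all products $x_{i_{0}}\cdots x_{i_{k}}$ with
$i_{0}<\dots<i_{k}$, and $\FP_{1}(\vec{x})$ for the set of those with
$i_{0}\geq1$. An ultrafilter $p$ on $S$ is \emph{strongly productive} if each
of its members contains a set of the form $\FP(\vec{x})$ that is itself in $p$.
It is \emph{idempotent} if $\{a\in S:a^{-1}A\in p\}\in p$ for all $A\in p$,
where $a^{-1}A=\{z\in S:az\in A\}$. This says that $pp=p$ in the semigroup
$\beta S$; see \cite{Hindman-Strauss}.

Such ultrafilters go back to work of Hindman on the positive integers
\cite{Hindman}, where they are called strongly summable. Their idempotence was
established on abelian groups by Hindman, Protasov, and Strauss
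\cite[Theorem 2.3]{HPS}, and on free semigroups by Hindman and Legette Jones
\cite[Lemma 2.3]{Hindman-Jones}. The purpose of this note is to simplify the
proof of the following more general result of Fern\'andez Bret\'on and Lupini
\cite[Theorem 1.1]{FL}. (The semigroup terminology is recalled in Section
\ref{Section: main theorem}.)

\begin{theorem}
\label{Theorem: idempotent}Strongly productive ultrafilters on $S$ are
idempotent in each of the following cases:
\begin{enumerate}
\item[(a)] $S$ is commutative and its universal semilattice is well-founded;
\item[(b)] $S$ is a solvable inverse semigroup and its semilattice of
idempotents is well-founded.
\end{enumerate}
\end{theorem}

What is proved in \cite{FL} is in fact a stronger property, which we also
recover.

\begin{definition}[{\cite[Definition 1.2]{FL}}]
\label{Definition: regular}Let $p$ be nonprincipal and strongly productive. One
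calls $p$ \emph{regular} if, for some $B\in p$, no sequence $\vec{x}$ satisfies
both $\FP(\vec{x})\subset B$ and $x_{0}\FP_{1}(\vec{x})\in p$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{FL}}]
\label{Theorem: regular}In cases \textup{(a)} and \textup{(b)} of Theorem
\ref{Theorem: idempotent}, all nonprincipal strongly productive ultrafilters on
$S$ are regular.
\end{theorem}

Theorem \ref{Theorem: idempotent} follows from Theorem \ref{Theorem: regular}
by the next lemma. Its proof is a shortened form of a classical argument; see
\cite[Theorem 12.19]{Hindman-Strauss} and \cite[Lemma 1.5]{FL}.

\begin{lemma}
\label{Lemma: regular idempotent}A strongly productive ultrafilter $p$ that is
principal or regular is idempotent.
\end{lemma}

\begin{proof}
If $\{a\}\in p$ then $\{a\}=\FP(\vec{x})$ for some $\vec{x}$, so $a^{2}=a$ and
$p$ is idempotent. Now let $B$ witness that $p$ is regular, let $A\in p$, and
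suppose that $A^{\star}=\{a:a^{-1}A\in p\}$ is not in $p$. Choose
$\FP(\vec{x})\in p$ contained in $(A\cap B)\setminus A^{\star}$. We have
\[
\FP(\vec{x})=\{x_{0}\}\cup x_{0}\FP_{1}(\vec{x})\cup\FP_{1}(\vec{x}),
\]
and the first two sets on the right are not in $p$, so the third one is. Since
it is contained in $x_{0}^{-1}A$, we get $x_{0}\in A^{\star}$, a contradiction.
\end{proof}

It is conjectured in \cite[Conjecture 1.6]{FL} that Theorem
\ref{Theorem: idempotent} needs no hypothesis on $S$ at all. We do not settle
this, but on the way to Theorem \ref{Theorem: regular} we obtain the
commutative case, which we have not found in the literature.

\begin{theorem}
\label{Theorem: commutative}Strongly productive ultrafilters on an arbitrary
commutative semigroup are idempotent.
\end{theorem}

Most of the work in \cite{FL} concerns abelian groups. There a direct sum of
circles is divided into sixteen pieces, which are analyzed using rank functions
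and the partition regularity of IP-sets. We replace this analysis with one
observation: if $D$ is an open subset of a topological group that is disjoint
from $D^{-1}$, and $\FP(\vec{x})\subset D$, then $x_{0}D^{-1}$ is a
neighborhood of the identity that misses $x_{0}\FP_{1}(\vec{x})$. A second
simplification is that commutative semigroups are reduced to groups in a single
step, through the subsemigroup $\{a:aS\in p\}$. This avoids the structure
theory of Archimedean semigroups and the separate treatment of semilattices.
From \cite{FL} we keep the transfer along homomorphisms, the argument for
elements of order two, and the induction on the solvability class, all of which
are proved again below.

Section \ref{Section: singular} restates the failure of regularity in a
convenient form. Groups are treated in Section \ref{Section: groups}, and
commutative semigroups in Section \ref{Section: commutative}, which contains the
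proof of Theorem \ref{Theorem: commutative}. Well-foundedness enters only in
Section \ref{Section: main theorem}, where Theorem \ref{Theorem: regular} is
proved.

\section{Singular ultrafilters\label{Section: singular}}

\begin{definition}
\label{Definition: singular}An ultrafilter $p$ on a semigroup $S$ is
\emph{singular} if for every $A\in p$ there is a sequence $\vec{x}$ such that
$\FP(\vec{x})\subset A$ and $x_{0}\FP_{1}(\vec{x})\in p$.
\end{definition}

A nonprincipal strongly productive ultrafilter is singular exactly when it is
not regular. Theorem \ref{Theorem: regular} will therefore follow once we show
that \emph{in cases \textup{(a)} and \textup{(b)} every singular ultrafilter is
principal}.

\begin{remark}
\label{Remark: singular}Let $p$ be a singular ultrafilter on $S$.
\begin{enumerate}
\item Every member of $p$ contains elements $a,b$ together with $ab$, namely
$x_{0}$, $x_{1}$, and $x_{0}x_{1}$. In particular, if $\{a\}\in p$ then
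$a^{2}=a$.

\item If a subsemigroup of $S$ belongs to $p$, then the restriction of $p$ to it
is singular. We denote this restriction again by $p$.

\item If $f:S\rightarrow T$ is a homomorphism, then the ultrafilter
$f(p)=\{A\subset T:f^{-1}[A]\in p\}$ is singular. Indeed, if $\vec{x}$ is as in
Definition \ref{Definition: singular} for $f^{-1}[A]$, then
$(f(x_{n}))_{n\in\omega}$ is as required for $A$.
\end{enumerate}
\end{remark}

\section{Subgroups of compact groups\label{Section: groups}}

Every abelian group embeds into a compact Hausdorff group, namely a power of the
circle, because its characters separate points. This is the only property of
abelian groups that we need.

\begin{proposition}
\label{Proposition: groups}If $G$ is a subgroup of a compact Hausdorff group
$K$, then every singular ultrafilter on $G$ contains $\{1\}$.
\end{proposition}

Two ingredients of the proof are familiar from other contexts. Lemma
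\ref{Lemma: half} is a standard disjointification, in the spirit of the
partitions used to study resolvability of groups \cite{Comfort-van-Mill,
Zelenyuk}. Ultrafilters with property (1) of Remark \ref{Remark: singular} are
Protasov's \emph{Schur ultrafilters}, whose connection with the Bohr
compactification is developed in \cite{Bardyla-Zlatos}. We only use the easy
fact that in a compact group they converge to the identity.

\begin{lemma}
\label{Lemma: half}Let $G$ be a countable subgroup of a compact Hausdorff group
$K$, with the subspace topology. Then $G$ has an open subset $D$ such that
$\{g\in G:g^{2}\neq1\}$ is the disjoint union of $D$ and $D^{-1}$.
\end{lemma}

\begin{proof}
Every $g\in G$ with $g\neq g^{-1}$ lies in a clopen subset $U$ of $G$ with
$U\cap U^{-1}=\varnothing$. To see this, take an open neighborhood $V$ of $g$ in
$K$ with $V\cap V^{-1}=\varnothing$, and a continuous function
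$\varphi:K\rightarrow[0,1]$ that equals $1$ at $g$ and vanishes outside $V$. As
$G$ is countable, there is $r\in(0,1)\setminus\varphi[G]$, and we can take
$U=\{h\in G:\varphi(h)>r\}$.

Thus there are clopen sets $U_{n}\subset G$, for $n\in\omega$, that cover
$\{g:g^{2}\neq1\}$ and satisfy $U_{n}\cap U_{n}^{-1}=\varnothing$. The set
\[
D=\bigcup_{n\in\omega}\Big(U_{n}\setminus\bigcup_{k<n}(U_{k}\cup U_{k}^{-1})\Big)
\]
is open and contains no $g$ with $g^{2}=1$. If $g^{2}\neq1$, consider the least
$n$ with $g\in U_{n}\cup U_{n}^{-1}$. It is the same for $g$ and for $g^{-1}$,
and exactly one of these two elements lies in $U_{n}$. Hence exactly one of them
lies in $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition: groups}]
Let $p$ be singular. It contains a countable set $x_{0}\FP_{1}(\vec{x})$, and
after restricting $p$ to the subgroup generated by this set we may assume that
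$G$ is countable. By compactness $p$ converges to some $t\in K$. If
$t^{2}\neq t$, then $t$ has a neighborhood $V$ with $VV\cap V=\varnothing$,
contrary to Remark \ref{Remark: singular}(1). So $t=1$, and every neighborhood
of $1$ in $G$ belongs to $p$.

Take $D$ from Lemma \ref{Lemma: half}, and let $B$ be the set of elements of
order two. One of the sets $D$, $D^{-1}$, $B$, $\{1\}$ belongs to $p$, and we
rule out the first three.

Suppose that $D\in p$, and choose $\vec{x}$ with $\FP(\vec{x})\subset D$ and
$x_{0}\FP_{1}(\vec{x})\in p$. Then $x_{0}D\in p$. The set $x_{0}D^{-1}$ is open
and contains $1$, so it belongs to $p$ as well. This is impossible, since the
two sets are disjoint. The same argument applies with $D$ and $D^{-1}$
interchanged.

Suppose that $B\in p$, and choose $\vec{x}$ with $\FP(\vec{x})\subset B$ and
$x_{0}F\in p$, where $F=\FP_{1}(\vec{x})$. For $i<j$ the elements $x_{i}$,
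$x_{j}$, $x_{i}x_{j}$ have order two, so $x_{i}$ and $x_{j}$ commute. It follows
that $F\cup\{1\}$ is a subgroup. By Remark \ref{Remark: singular}(1) there are
$u,v,w\in F$ with $(x_{0}u)(x_{0}v)=x_{0}w$. Then $x_{0}=u^{-1}wv^{-1}$ lies in
this subgroup, and hence in $F$, as $x_{0}\neq1$. But now
$1=x_{0}^{2}\in x_{0}F\subset B$, which is absurd.
\end{proof}

By Lemma \ref{Lemma: regular idempotent}, Proposition \ref{Proposition: groups}
also yields the conjecture from \cite{FL} for all residually finite groups, and
in particular for free groups.

\section{Commutative semigroups\label{Section: commutative}}

In this section $S$ is commutative, and $Z(a)=\{z\in S:az=z\}$ for $a\in S$. We
will use the Grothendieck group of a commutative semigroup $I$. This is an
abelian group $G$ with a homomorphism $f:I\rightarrow G$ such that $f(a)=f(b)$
if and only if $ac=bc$ for some $c\in I$.

\begin{proposition}
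\label{Proposition: absorbing}If $p$ is a singular ultrafilter on $S$, then the
set
\[
P=\{a\in S:Z(a)\in p\}
\]
belongs to $p$.
\end{proposition}

\begin{proof}
Let $I=\{a\in S:aS\in p\}$. Given $A\in p$, a sequence $\vec{x}$ as in
Definition \ref{Definition: singular} has $x_{0}\in A\cap I$. So $I$ meets every
member of $p$, that is, $I\in p$. If $a,b\in I$ and we choose $\vec{x}$ for
$A=aS\cap bS$, then $x_{0}\FP_{1}(\vec{x})\subset(aS)(bS)\subset abS$, so
$ab\in I$. Thus $I$ is a subsemigroup.

Let $f:I\rightarrow G$ be the homomorphism to its Grothendieck group. The
ultrafilter $f(p)$ is singular, so $\{a\in I:f(a)=1\}\in p$ by Proposition
\ref{Proposition: groups}. For $a$ in this set we have $f(a^{2})=f(a)$, whence
$a^{2}c=ac$ for some $c\in I$. Therefore $Z(a)$ contains $acS$, which belongs to
$p$ because $ac\in I$. This shows that $a\in P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: commutative}]
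By Lemma \ref{Lemma: regular idempotent} we need only consider a singular
ultrafilter $p$. If $A\in p$ and $a\in P$, then
$a^{-1}A\supset A\cap Z(a)\in p$. Since $P\in p$, it follows that $p$ is
idempotent.
\end{proof}

\section{The main theorem\label{Section: main theorem}}

A \emph{semilattice} is a commutative semigroup of idempotents, ordered by
letting $e\leq e'$ when $ee'=e$. It is \emph{well-founded} if each nonempty
subset has a minimal element, or equivalently if it has no infinite strictly
decreasing sequence. The \emph{universal semilattice} of $S$ is the largest
quotient of $S$ that is a semilattice, and we write $[a]$ for the image of $a$
in it. For commutative $S$ it has the following textbook description
\cite[Section 4.3]{Clifford-Preston}: $[a]=[b]$ if and only if $a^{n}\in bS$ and
$b^{n}\in aS$ for some $n\geq1$. We first settle case (a).

\begin{proposition}
\label{Proposition: well-founded}Let $S$ be a commutative semigroup whose
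universal semilattice is well-founded. Then every singular ultrafilter $p$ on
$S$ is principal.
\end{proposition}

\begin{proof}
Let $P$ be as in Proposition \ref{Proposition: absorbing}, and pick $a\in P$
such that $[a]$ is minimal in $\{[b]:b\in P\}$. We claim that $P\cap Z(a)$,
which belongs to $p$, has only one element. Given $z,z'\in P\cap Z(a)$, choose
\[
w\in P\cap Z(a)\cap Z(z)\cap Z(z'),
\]
which is possible because all four sets are in $p$. From $aw=w$ we get
$[w]\leq[a]$, and so $[w]=[a]$ by minimality. Hence $a^{n}=wt$ for some
$n\geq1$ and $t\in S$. Using $az=z$ and $zw=w$, we find that
\[
z=za^{n}=zwt=wt.
\]
In the same way $z'=wt$, so $z=z'$.
\end{proof}

We turn to case (b). In an \emph{inverse semigroup} $S$ each $s$ has a unique
$s^{-1}$ with $ss^{-1}s=s$ and $s^{-1}ss^{-1}=s^{-1}$, and the set $E(S)$ of
idempotents is a semilattice \cite{Lawson}. Solvability is meant in the sense of
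Piochi \cite{Piochi}. As in \cite[Section 5]{FL}, we use it only through its
recursive description. An inverse semigroup of class $1$ is commutative. An
inverse semigroup $S$ of class $n+1$ has a homomorphism $f$ onto a commutative
semigroup $T$ such that $f^{-1}[E(T)]$ is an inverse subsemigroup of class $n$.
The next lemma is the special case of \cite[Lemma 5.2]{FL} that we need.

\begin{lemma}
\label{Lemma: image}Let $g$ be a homomorphism from an inverse semigroup $S$ onto
a semilattice $\Lambda$. If $E(S)$ is well-founded, then so is $\Lambda$.
\end{lemma}

\begin{proof}
As $\Lambda$ is a semilattice, $g(s)=g(s)g(s^{-1})g(s)=g(ss^{-1})$, so $g$ maps
$E(S)$ onto $\Lambda$. Suppose that $g(e_{0})>g(e_{1})>\cdots$ with
$e_{n}\in E(S)$. The products $e_{0}\cdots e_{n}$ form a decreasing sequence in
$E(S)$. It is strictly decreasing, since $g(e_{0}\cdots e_{n})=g(e_{n})$, and
this contradicts well-foundedness.
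\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: regular}]
We must show that a singular ultrafilter $p$ on $S$ is principal. In case (a)
this is Proposition \ref{Proposition: well-founded}. In case (b), Lemma
\ref{Lemma: image} shows that every commutative homomorphic image of $S$ has a
well-founded universal semilattice, so Proposition
\ref{Proposition: well-founded} applies to it. This takes care of class $1$, and
we proceed by induction.

Let $S$ have class $n+1$, and let $f:S\rightarrow T$ be as in the recursive
description above. The singular ultrafilter $f(p)$ on $T$ is principal, and by
Remark \ref{Remark: singular}(1) it is concentrated at an idempotent. Hence $p$
contains $S'=f^{-1}[E(T)]$. This is an inverse semigroup of class $n$, and
$E(S')\subset E(S)$ is well-founded. By the inductive hypothesis, $p$ is
principal.
\end{proof}

Together with Lemma \ref{Lemma: regular idempotent}, this also completes the
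proof of Theorem \ref{Theorem: idempotent}.

\begin{remark}
Well-foundedness cannot be dropped from Theorem \ref{Theorem: regular}. In the
semilattice $(\omega,\max)$, the increasing enumeration $\vec{x}$ of an infinite
set $A$ satisfies $\FP(\vec{x})=A$ and
$x_{0}\FP_{1}(\vec{x})=A\setminus\{x_{0}\}$. So every nonprincipal ultrafilter
on this semigroup is strongly productive and singular. In particular, Theorem
\ref{Theorem: commutative} could not have been obtained from regularity alone.
\end{remark}

\end{document}
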